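\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\numP}{\#\mathsf{P}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{The critical window for approximating the matching polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On graphs of maximum degree $\Delta\geq 3$, the matching polynomial is known to be easy to approximate when the edge activity $\gamma$ lies off the ray $(-\infty,-1/(4(\Delta-1))]$, and $\numP$-hard to approximate in the interior of this ray. We settle the endpoint, and we determine the width of the transition up to a constant factor.

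Write $\gamma=-(1+\delta)/(4(\Delta-1))$, where $\delta$ is small and may depend on the number $n$ of vertices. We prove that approximating the norm, or deciding the sign, is $\numP$-hard for $\delta\geq Cn^{-2/3}$, where $C$ depends only on $\Delta$. We give a deterministic FPTAS for $\delta\leq n^{-2/3}/4$. The case $\delta=0$ completes the classification of fixed activities. The width $n^{-2/3}$ is also the order of the gap between the Heilmann--Lieb bound and the first zero attained by an $n$-vertex graph. Finally, we give an FPRAS on arbitrary graphs for every complex activity off the negative real axis.
\end{abstract}

\section{Introduction}

This paper is about approximating the matching polynomial at the point where the problem turns from easy to hard. A \emph{matching} in a graph $G$ is a set of pairwise disjoint edges. If $\mathcal{M}_G$ is the set of matchings of $G$, the matching polynomial with \emph{edge activity} $\gamma$ is
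\[Z_G(\gamma)=\sum_{M\in\mathcal{M}_G}\gamma^{|M|}.\]
It is the partition function of the monomer-dimer model. By an \emph{$\eps$-approximation} to $Z_G(\gamma)$ we mean a number $Z_G(\gamma)\mathrm{e}^z$ with $z\in\mathbb{C}$ and $|z|\leq\eps$.

Heilmann and Lieb~\cite{HL} proved that, for graphs of maximum degree $\Delta$, every zero of $Z_G$ is real and lies below $-1/(4(\Delta-1))$. The known complexity results divide into three cases.

\begin{itemize}
\item {\bf Positive activities.} There is an FPRAS on all graphs, due to Jerrum and Sinclair~\cite{JS}. Deterministic FPTASes are known for bounded degree~\cite{Bayati} and for bounded connective constant~\cite{SSSY}. Yin and Zhang~\cite{YZ} recently gave a deterministic quasipolynomial-time algorithm for all graphs.
\item {\bf Complex activities off the ray $(-\infty,-\frac{1}{4(\Delta-1)}]$.} Patel and Regts~\cite{PR}, using Barvinok's interpolation method~\cite{Barvinok}, gave an FPTAS for maximum degree $\Delta$. The exponent of its running time diverges as $\gamma$ approaches the ray. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS} gave an FPTAS for bounded connective constant when $\gamma$ is not a negative real.
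\item {\bf Activities in the interior of the ray.} The main result of~\cite{BGGS} is that, for every fixed rational $\gamma<-\frac{1}{4(\Delta-1)}$, it is $\numP$-hard to approximate $|Z_G(\gamma)|$, or to decide the sign of $Z_G(\gamma)$, on bipartite graphs of maximum degree $\Delta$.
\end{itemize}

These results leave out the threshold itself. They also do not reach activities at inverse-polynomial distance $\delta$ from it. Below the threshold, the gadgets of~\cite{BGGS} have size exponential in $\delta^{-1/2}$. Above it, the correlation decay algorithm of Harvey, Srivastava and Vondr\'ak~\cite{HSV} has $\delta^{-1/2}$ in the exponent of its running time.

We show that the transition takes place at distance $\Theta(n^{-2/3})$ beyond the threshold. To state this, we let the activity depend on the size of the input.

\begin{definition}
A \emph{schedule} is a sequence $(\delta_n)$ of positive rationals such that $\delta_n$ has $O(\log n)$ bits and is computable in time $\poly(n)$. Given $\Delta$, its activities are $\gamma_n=-\frac{1+\delta_n}{4(\Delta-1)}$.
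\end{definition}

Our first two theorems extend the hardness results of~\cite{BGGS} to this scale. Hardness is under deterministic polynomial-time Turing reductions.

\begin{theorem}\label{thm:hard}
For every $\Delta\geq3$ there are constants $C,\delta_0>0$ with the following property. Let $(\delta_n)$ be a schedule with $Cn^{-2/3}\leq\delta_n\leq\delta_0$ for all large $n$. Then it is $\numP$-hard, given an $n$-vertex bipartite graph $G$ of maximum degree at most $\Delta$, to approximate $|Z_G(\gamma_n)|$ within a factor of $2$.
\end{theorem}

\begin{theorem}\label{thm:sign}
Under the same hypotheses, it is $\numP$-hard to decide whether $Z_G(\gamma_n)>0$.
\end{theorem}

No promise is needed in either theorem, since $Z_G(\gamma_n)$ is never zero (see Section~\ref{sec:gadgets}). Our algorithm shows that the lower bound on $\delta_n$ is optimal up to the value of $C$. Here and below, complex activities have rational real and imaginary parts.

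\begin{theorem}\label{thm:fptas}
There is a deterministic algorithm which, given $\Delta\geq3$, an $n$-vertex graph $G$ of maximum degree at most $\Delta$, a rational $\eps\in(0,1)$ and $\gamma\in\mathbb{C}$ with
\[|\gamma|\leq\frac{1+\frac14n^{-2/3}}{4(\Delta-1)},\]
outputs an $\eps$-approximation to $Z_G(\gamma)$ in time polynomial in the input length and $1/\eps$.
\end{theorem}

The exponent of the running time does not depend on $\Delta$ or $\gamma$. Taking $\gamma=-1/(4(\Delta-1))$ and combining with~\cite{PR,BGGS}, we obtain a classification with no exceptional point.

\begin{corollary}
Fix $\Delta\geq3$ and $\gamma\in\mathbb{C}$. On graphs of maximum degree $\Delta$, approximating $Z_G(\gamma)$ is $\numP$-hard if $\gamma$ is real and $\gamma<-\frac{1}{4(\Delta-1)}$. In every other case there is an FPTAS.
\end{corollary}

The exponent $2/3$ comes from the following finite-size form of the Heilmann--Lieb bound.

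\begin{theorem}\label{thm:zeros}
Let $\Delta\geq3$ and $n\geq2$. Among all zeros of $Z_G$, over all $n$-vertex graphs $G$ of maximum degree at most $\Delta$, let $-\frac{1+\delta^*}{4(\Delta-1)}$ be the closest to the origin. Then $0.3\,n^{-2/3}\leq\delta^*\leq C'n^{-2/3}$, where $C'$ depends only on $\Delta$.
\end{theorem}

We also consider graphs with no degree bound, for which every negative rational activity is hard by~\cite{BGGS}. With randomness, the remaining activities need no assumption on the connective constant.

\begin{theorem}\label{thm:fpras}
Fix $\gamma\in\mathbb{C}\setminus\mathbb{R}_{<0}$. There is a randomised algorithm which, given any $n$-vertex graph $G$ and a rational $\eps\in(0,1)$, outputs an $\eps$-approximation to $Z_G(\gamma)$ with probability at least $3/4$, in time $\poly(n,1/\eps)$.
\end{theorem}

We do not determine the constant in Theorem~\ref{thm:zeros}, and we do not know how to make Theorem~\ref{thm:fpras} deterministic. The latter is open even for $\gamma=1$.

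The proof of Theorem~\ref{thm:fptas} uses a compression method of Yin and Zhang~\cite{YZ}. They store the messages of a tree recursion as short sums of product functions, and they measure errors in $L^2$ over the histories of a Markov chain. Their FPTASes for spin systems require a fixed slack from the threshold. We apply the method to a recursion for closed walks in which errors add up but are never amplified, so that no slack is needed. Theorem~\ref{thm:fpras} is a short application of stable extrapolation (see~\cite{DT}); the same device is used in~\cite{YZ} to pass between positive activities.

Our hardness proofs keep two tools from~\cite{BGGS}: the covering by contracting maps of~\cite{BGGSind}, and the binary search of~\cite{GJ,GG}. The new ingredients are a deterministic construction of a graph of size $O(\delta^{-3/2})$ that has a zero within $O(\delta)$ of the threshold, and a reduction that uses this graph without ever knowing its partition function. For the hard-core model at positive activities, Ju, Liu and Yin~\cite{JLY} recently found a critical window of width $n^{-1/2+o(1)}$, with randomised algorithms on one side and $\mathsf{NP}$-hardness on the other.

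\section{Preliminaries}\label{sec:prelim}

Throughout, $d=\Delta-1\geq2$, and $\Cat_j=\frac{1}{j+1}\binom{2j}{j}$ is the $j$th Catalan number. We write $|G|$ for the number of vertices of $G$. For a vertex $v$, let $p_v(G)=Z_{G-v}(\gamma)/Z_G(\gamma)$. Conditioning on the partner of $v$ gives, whenever the ratios are defined,
\begin{equation}\label{eq:rec}
\frac{1}{p_v(G)}=1+\gamma\sum_{u\sim v}p_u(G-v).
\end{equation}

Let $\mu_G(x)=x^{|G|}Z_G(-1/x^2)$. The \emph{path tree} $T(G,v)$ has a node for each path of $G$ starting at $v$, and each path is adjacent to its one-edge extensions. We use two classical results.

\begin{theorem}[\cite{HL}]\label{thm:HL}
The roots of $\mu_G$ are real, and the roots of $\mu_{G-v}$ interlace them.
\end{theorem}

\begin{theorem}[\cite{Godsil}]\label{thm:godsil}
If $A$ is the adjacency matrix of $T(G,v)$, then $\mu_{G-v}(x)/\mu_G(x)$ is the diagonal entry of $(xI-A)^{-1}$ at the root.
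\end{theorem}

The roots of $\mu_G$ are symmetric about $0$. Let $\theta(G)$ be the largest. By interlacing, $\theta$ does not increase on passing to an induced subgraph. Also
\begin{equation}\label{eq:product}
Z_G(\gamma)=\prod_{\theta>0}(1+\gamma\theta^2),
\end{equation}
where $\theta$ ranges over the positive roots of $\mu_G$, with multiplicity.

Let $w_j(G,v)$ be the number of closed walks of length $2j$ from the root of $T(G,v)$. By Theorem~\ref{thm:godsil}, the spectral measure $\nu$ of the root is supported on roots of $\mu_G$. Hence $w_j(G,v)\leq\theta(G)^{2j}$, and for $|\gamma|\theta(G)^2<1$,
\begin{equation}\label{eq:series}
p_v(G)=\int\frac{\mathrm{d}\nu(x)}{1+\gamma x^2}=\sum_{j\geq0}w_j(G,v)(-\gamma)^j.
\end{equation}
The Perron eigenvector of $T(G,v)$ is non-zero at the root, so the largest eigenvalue of $T(G,v)$ is at most $\theta(G)$. Finally, the identity $\mu_G'=\sum_v\mu_{G-v}$ shows that $\sum_vw_j(G,v)$ is the sum of the $2j$th powers of the roots of $\mu_G$.

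The usual comparison of moments with the regular tree now gives the lower bound in Theorem~\ref{thm:zeros}.

\begin{lemma}\label{lem:gap}
If $G$ has $n$ vertices and maximum degree at most $\Delta$, then $\theta(G)^2\leq4d\exp(-0.3\,n^{-2/3})$.
\end{lemma}
\begin{proof}
Each path tree is a subtree of the $\Delta$-regular tree. The spectral measure of the latter has density $\frac{\Delta\sqrt{4d-x^2}}{2\pi(\Delta^2-x^2)}$ on $|x|\leq2\sqrt d$, see~\cite{McKay}. This is at most $\Delta d/(d-1)^2\leq6$ times the semicircle density $\frac{\sqrt{4d-x^2}}{2\pi d}$, whose $2j$th moment is $d^j\Cat_j$. So for $j\geq 1$,
\[2\theta(G)^{2j}\leq\sum_vw_j(G,v)\leq6nd^j\Cat_j\leq\frac{6n(4d)^j}{\sqrt\pi\,j^{3/2}}.\]
Take $j=\lceil4n^{2/3}\rceil\leq5n^{2/3}$. Then $(\theta(G)^2/4d)^j\leq3/(8\sqrt\pi)<\mathrm{e}^{-3/2}$.
\end{proof}

\section{FPTAS in the critical window}

In this section we prove Theorem~\ref{thm:fptas}. By \eqref{eq:series} and Lemma~\ref{lem:gap}, it will be enough to estimate the numbers $w_j$ for $j$ up to about $n^{2/3}\log(n/\eps)$. The walks are far too many to enumerate, so we run a recursion on compressed representations.

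\subsection{Compressing convex combinations}

The next lemma is the greedy form of Maurey's lemma~\cite{Pisier}, as used in~\cite{YZ}.

\begin{lemma}\label{lem:compress}
Let $f$ be a convex combination of vectors $f_1,\dots,f_N$ in a real inner product space, with $\|f_i\|^2\leq B$ for all $i$. Given the coefficients, the inner products $\langle f_i,f_j\rangle$ and an integer $K$, one can select $g_1,\dots,g_K\in\{f_1,\dots,f_N\}$, with repetitions allowed, such that $\|\frac1K\sum_kg_k-f\|^2\leq B/K$. The time is polynomial in $K$ and the input length.
\end{lemma}
\begin{proof}
Let $e=\sum_{i<k}(g_i-f)$. If $g$ is drawn according to the coefficients of $f$, then $\E\|e+g-f\|^2=\|e\|^2+\E\|g-f\|^2\leq\|e\|^2+B$. Choose $g_k$ to minimise $\|e+g_k-f\|$. After $K$ steps the squared norm is at most $KB$.
\end{proof}

\subsection{Applying the method to closed walks}

\begin{lemma}\label{lem:walks}
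There is a deterministic algorithm which takes an $n$-vertex graph $G$ of maximum degree at most $d+1$, a vertex $a$ of degree at most $d$, and integers $J,K\geq1$. In time $\poly(n,d,J,K)$ it computes, for each $j\leq J$, the number $w_j(G,a)/(d^j\Cat_j)$ within additive error $j/\sqrt K$.
\end{lemma}
\begin{proof}
A \emph{history} of length $t$ is a non-backtracking walk $h=(x_0,\dots,x_t)$ with $x_0=a$. It may revisit vertices. Its \emph{past} is $P(h)=\{x_0,\dots,x_{t-1}\}$, and its \emph{weight} is $d^{-t}$. A history has at most $d$ one-step extensions $hu$, so the histories of length $t$ have total weight at most $1$. For a function $f$ on histories, put
\[\|f\|_t^2=\sum_{h\text{ of length }t}d^{-t}f(h)^2,\qquad(\mathcal{A}f)(h)=\frac1d\sum_{u:\ hu\text{ is a history}}f(hu).\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:nonexp}
\|\mathcal{A}f\|_t\leq\|f\|_{t+1}.
\end{equation}

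Define $q_j(h)=w_j(G-P(h),x_t)/(d^j\Cat_j)$ if $x_t\notin P(h)$, and $q_j(h)=0$ otherwise. We want the value of $q_j$ at the history $(a)$. We have $q_0(h)=\mathbf{1}[x_t\notin P(h)]$. Splitting a closed walk at its first return to the root gives, for $j\geq1$,
\begin{equation}\label{eq:q}
q_j=\sum_{i=0}^{j-1}\pi_{j,i}\,(\mathcal{A}q_i)\,q_{j-1-i},\qquad\text{where }\pi_{j,i}=\frac{\Cat_i\Cat_{j-1-i}}{\Cat_j}.
\end{equation}
(If $x_t\in P(h)$, both sides vanish at $h$.) Since $\sum_i\pi_{j,i}=1$, induction shows that $0\leq q_j\leq1$.

Partition the histories of length $t\geq1$ into \emph{cells} according to the pair $(x_{t-1},x_t)$. The history $(a)$ is a cell by itself. An \emph{atom} is either the zero function or a function
\[\chi_R(h)=\mathbf{1}[R\cap P(h)=\emptyset],\qquad R\subseteq V(G).\]
Atoms have three useful properties.
\begin{enumerate}
\item They are closed under products, since $\chi_R\chi_{R'}=\chi_{R\cup R'}$.
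\item We have $\chi_R(hu)=\mathbf{1}[x_t\notin R]\,\chi_R(h)$, and the first factor is constant on the cell of $h$.
\item The weighted inner product of $\chi_R$ and $\chi_{R'}$ over a cell is $d^{-t}$ times the number of histories in the cell whose past avoids $R\cup R'$. Dynamic programming over directed edges computes this exactly in polynomial time.
\end{enumerate}

For every $t+j\leq J$ and every cell of length $t$, we store a function $\hat q_j$ on that cell which is an average of $K$ atoms. We start with $\hat q_0=q_0=\chi_{\{x_t\}}$ and proceed by increasing $j$. Let $\tilde q_j$ be the right-hand side of \eqref{eq:q} evaluated on the stored functions. The possible extensions $u$, and the cells of the histories $hu$, depend only on the cell of $h$. By the first two properties, $\tilde q_j$ is therefore, on each cell, an explicit convex combination of at most $jdK^2+1$ atoms. (The zero atom takes the weight of any missing extensions.) By the third property, we can apply Lemma~\ref{lem:compress} on each cell, with $B$ equal to the weight of the cell. This produces $\hat q_j$, and summing over cells gives
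\[\|\hat q_j-\tilde q_j\|_t\leq K^{-1/2}.\]

We claim that $\|\hat q_j-q_j\|_t\leq jK^{-1/2}$ whenever $t+j\leq J$. This is clear for $j=0$. All the functions involved take values in $[0,1]$, so \eqref{eq:nonexp} and induction give
\[\|\hat q_j-q_j\|_t\leq K^{-1/2}+\sum_{i=0}^{j-1}\pi_{j,i}\big(\|\hat q_i-q_i\|_{t+1}+\|\hat q_{j-1-i}-q_{j-1-i}\|_t\big)\leq\big(1+(j-1)\big)K^{-1/2}.\]
The case $t=0$ is the required error bound. There are $O(n^2J^2)$ stored functions, and each is a list of $K$ atoms. In particular, bit lengths do not grow from one level to the next, and the running time is polynomial.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:fptas}}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
We may assume that $\Delta\leq\max\{3,n\}$. Let $\delta=n^{-2/3}/4$, and choose a rational $\eta$ between $n^{-2/3}/50$ and $n^{-2/3}/25$. By Lemma~\ref{lem:gap}, every induced subgraph $G'$ of $G$ satisfies
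\[|\gamma|\,\theta(G')^2\leq\exp(-0.05\,n^{-2/3})\leq1-\eta.\]

Let $G_i$ be the subgraph induced by the first $i$ vertices $v_1,\dots,v_i$. By \eqref{eq:rec},
\[Z_G(\gamma)=\prod_{i=1}^n\frac{1}{p_{v_i}(G_i)},\qquad\frac{1}{p_{v_i}(G_i)}=1+\gamma\sum_{u\sim v_i}p_u(G_{i-1}).\]
By \eqref{eq:series}, each factor has modulus at least $\eta$. Also $|\gamma|\Delta<1$. So if every $p_u(G_{i-1})$ is known within additive error $\xi=\eta\eps/(2n)$, then every factor is known within relative error $\eps/(2n)$, and the product is an $\eps$-approximation.

Truncate the series \eqref{eq:series} for $p_u(G_{i-1})$ at $J=\lceil\eta^{-1}\ln(2/(\eta\xi))\rceil$. The tail is at most $(1-\eta)^J/\eta\leq\xi/2$. The vertex $u$ has degree at most $d$ in $G_{i-1}$, so Lemma~\ref{lem:walks} estimates the remaining terms, with total error at most
\[\frac{J}{\sqrt K}\sum_{j\leq J}(d|\gamma|)^j\Cat_j\leq\frac{J(1+\delta)^J}{\sqrt K}\sum_{j\geq0}\frac{\Cat_j}{4^j}=\frac{2J(1+\delta)^J}{\sqrt K}.\]
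Since $\delta/\eta\leq25/2$, we have $(1+\delta)^J=\poly(n,1/\eps)$. Hence some $K=\poly(n,1/\eps)$ makes this error at most $\xi/2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:hard} and~\ref{thm:sign} (hardness)}

The reduction needs a small graph with a zero close to the threshold. The following lemma is proved in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:graph}
For every $\Delta\geq3$ there are a constant $C_1$ and a deterministic algorithm which, given a sufficiently large even integer $\ell$, outputs in time $\poly(\ell)$ a bipartite graph $H$ with $2\ell^3$ vertices and maximum degree at most $\Delta$ such that $\theta(H)^2\geq4d(1-C_1/\ell^2)$.
\end{lemma}

We will extract from $H$ a gadget whose value lies just beyond the critical fixed point of \eqref{eq:rec}. This gadget turns either oracle into a device for comparing other gadgets with a fixed threshold, to exponential precision. The threshold is unknown, but it cancels when we compare two measurements.

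\subsection{Gadgets and oracle queries}\label{sec:gadgets}

Fix $\Delta$. Let $k_0$ be a large integer depending only on $\Delta$, and put
\[L=2dk_0,\qquad m=(5d^2-4d+1)k_0.\]
We assume $L\geq10$ and $m\geq64d$. The constant $\delta_0\leq0.04$ is chosen after $k_0$. Several estimates below are verified at $\delta=0$, with room to spare, over compact ranges of the other variables. We take $\delta_0$ small enough for them to hold for all $\delta\leq\delta_0$.

Fix $n$, and write $\delta=\delta_n$, $\gamma=\gamma_n$ and $Z(G)=Z_G(\gamma)$. The polynomial $Z_G$ has integer coefficients and constant term $1$, so each of its rational zeros is the reciprocal of an integer. For $\delta_0$ small we have $4d-1<1/|\gamma|<4d$. Hence $Z(G)\neq0$ for every graph $G$.

A \emph{gadget} is a bipartite graph $A$ of maximum degree at most $\Delta$, with a root $a$ of degree at most $d$. Its \emph{value} is $y(A)=1-p_a(A)/2$. A single vertex has value $1/2$. Put
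\[\Lambda(Y)=1-\delta+(1+\delta)Y,\qquad\varphi(Y)=1-1/\Lambda(Y).\]
At $\delta=0$ we have $\varphi(Y)=Y/(1+Y)$. The recursion \eqref{eq:rec} says that $y(A)=\varphi(Y)$, where $Y$ is the mean of $d$ numbers: the values of $A-a$ rooted at each neighbour of $a$, padded with ones.

The \emph{join} $\langle A_1,\dots,A_d\rangle$ consists of disjoint copies of the gadgets $A_i$ and a new root adjacent to their roots. If $Y$ is the mean of the $y(A_i)$, then the join has value $\varphi(Y)$, and
\begin{equation}\label{eq:join}
\Lambda(Y)=\frac{2\,Z(\langle A_1,\dots,A_d\rangle)}{Z(A_1)\cdots Z(A_d)}.
\end{equation}
The \emph{towers} over $A$ are $A^{(0)}=A$ and $A^{(i+1)}=\langle A^{(i)},\dots,A^{(i)}\rangle$. The value of $A^{(i)}$ is the iterate $\varphi^i(y(A))$. Define
\[Q_h(y)=\prod_{i=0}^{h-1}\Lambda(\varphi^i(y)).\]
We have $Q_{h+1}(y)=\Lambda(y)Q_h(\varphi(y))$ and $\Lambda\varphi=\Lambda-1$. By induction, $Q_h$ is an affine function of $y$ whose coefficients are polynomials in $\delta$. At $\delta=0$ it equals $1+hy$.

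We are given either the norm oracle of Theorem~\ref{thm:hard} or the sign oracle of Theorem~\ref{thm:sign}. We pad each query to $n$ vertices with isolated vertices, and we check at the end that no query is too large. By querying a disjoint union of constantly many copies of a graph, we can improve the factor $2$ to any constant greater than $1$.

To \emph{read} a number will mean to find its sign, if we have the sign oracle, and to find its absolute value within a factor of $1.01$, if we have the norm oracle. By \eqref{eq:join}, we can read any product of constantly many numbers $\Lambda(Y)$ that arise from joins. In particular, we can read $Q_h(y(A))$ for constant $h$, using queries of size $O(|A|)$.

\subsection{Finding a gadget beyond the fixed point}

\begin{lemma}\label{lem:extract}
Let $H$ be a bipartite graph of maximum degree at most $\Delta$ with $|\gamma|\theta(H)^2\geq1$. With either oracle, we can find in polynomial time a gadget $U$ with $|U|\leq|H|$ and $|y(U)+1/L|\leq3/L^2$. Each query has at most $C_2|H|$ vertices, where $C_2$ depends only on $\Delta$.
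\end{lemma}
\begin{proof}
Call a graph $A$ \emph{safe} if $|\gamma|\theta(A)^2<1$. Induced subgraphs of a safe graph are safe, and safe graphs have $Z>0$ by \eqref{eq:product}. If $A-v$ is safe, then by interlacing at most one factor in \eqref{eq:product} for $A$ is non-positive. In that case $Z(A)>0$ implies that $A$ is safe.

There is a test for safe gadgets $A$ such that
\[\text{acceptance implies }y(A)\leq-\tfrac1L+\tfrac1{L^2},\qquad\text{rejection implies }y(A)\geq-\tfrac1L-\tfrac1{L^2}.\]
With the norm oracle, estimate the positive number $p_a(A)$ within a factor $1+1/(2L^2)$, and accept if the estimate is at least $2(1+1/L)$. With the sign oracle, accept if $Q_L(y(A))<0$. This works because, for $\delta_0$ small, $Q_L$ is increasing and its zero is within $1/L^2$ of $-1/L$.

Let $H_i$ be the subgraph of $H$ induced by its first $i$ vertices. The graph $H_1$ is safe. If $H_i$ is known to be safe, test it with every possible root of degree at most $d$. Suppose that all these tests reject. Every neighbour $a$ of the next vertex has degree at most $d$ in $H_i$, so $p_a(H_i)\leq2(1+1/L+1/L^2)\leq2.22$. Since $|\gamma|\Delta\leq0.39$, \eqref{eq:rec} gives $Z(H_{i+1})>0$, and so $H_{i+1}$ is safe. As $H$ is not safe, we eventually find a safe gadget that is accepted.

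Given a safe accepted gadget $A$ with root $a$, test $A-a$ rooted at each neighbour of $a$. If one of these gadgets is accepted, replace $A$ by it and repeat. The process ends with an accepted gadget $U$ for which all these tests reject. Then $y(U)=\varphi(Y)$ for some $Y\geq-1/L-1/L^2$, and $\varphi$ is increasing on this range. At $\delta=0$ we have $\varphi(-1/L-1/L^2)>-1/L-2.4/L^2$. So for $\delta_0$ small,
\[-1/L-3/L^2\leq y(U)\leq-1/L+1/L^2.\qedhere\]
\end{proof}

\subsection{Implementing values with exponential precision}

Let $I=[1/m,2/m]$. The next lemma follows the covering method of~\cite{BGGSind}. It uses no oracle.

\begin{lemma}\label{lem:tune}
Given $\gamma$, a rational $t\in I$ and an integer $r\geq 1$, we can construct a tree gadget $X$ with $O(r)$ vertices and $|y(X)-t|\leq2^{-r}$, in time polynomial in $r$ and the sizes of $\gamma$ and $t$.
\end{lemma}
\begin{proof}
For $2\leq k\leq2m$, let $B_k$ be the tower of height $k-2$ over a single vertex, and let $b_k$ be its value. At $\delta=0$ we have $b_k=1/k$, so we may assume that $b_k>0$ and that $b_{\lceil2m/3\rceil}\in I$. Joining a gadget of value $x$ with $d-1$ copies of $B_k$ gives the value
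\[\psi_k(x)=\varphi\Big(\frac{x+(d-1)b_k}{d}\Big).\]
For $x\geq0$ we have $0<\psi_k'(x)\leq\frac{1+\delta}{d(1-\delta)^2}\leq\frac23$.

We claim that every $t\in I$ has $\psi_k^{-1}(t)\in I$ for some $k$. At $\delta=0$ we have $\psi_k^{-1}(t)=\frac{dt}{1-t}-\frac{d-1}{k}$. The number
\[\xi=\frac{1}{d-1}\Big(\frac{dt}{1-t}-\frac{3}{2m}\Big)\]
lies in $[\frac1{2m},\frac4m]$. For $k=\lceil1/\xi\rceil$ we have $0\leq\xi-1/k\leq\xi^2$. Hence $\psi_k^{-1}(t)$ is within $16d/m^2\leq1/(4m)$ of the midpoint of $I$. The claim follows for $\delta_0$ small.

Starting with $t_0=t$, compute indices $k_1,\dots,k_{2r}$ and points $t_i=\psi_{k_i}^{-1}(t_{i-1})\in I$. Each step adds $O(\log n)$ bits. Now start from the gadget $B_{\lceil2m/3\rceil}$, whose value is within $1/m$ of $t_{2r}$, and perform the joins for $k_{2r},\dots,k_1$ in this order. Each value stays within $1/m$ of the corresponding $t_i$, so it is non-negative, and each join multiplies the error by at most $2/3$. The final error is at most $(2/3)^{2r}\leq2^{-r}$.
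\end{proof}

\subsection{Computing values exactly}

\begin{lemma}\label{lem:exact}
Let $U$ be as in Lemma~\ref{lem:extract}. Given a gadget $A$ with $y(A)\in[1/6,1/2]$, we can compute $y(A)$ exactly in polynomial time with either oracle. Each query has at most $C_3|U|+O(|A|\log n)$ vertices, where $C_3$ depends only on $\Delta$.
\end{lemma}
\begin{proof}
Let $\sigma(A)=\varphi^m(y(A))$ be the value of $A^{(m)}$. For a gadget $X$ of value $t$, form
\[A'=\langle A^{(m)},X,\dots,X\rangle,\qquad A''=\langle U,A',\dots,A'\rangle.\]
The means of the values in these two joins are
\[Y'=\frac{\sigma(A)+(d-1)t}{d},\qquad Y''=\frac{y(U)+(d-1)\varphi(Y')}{d}.\]
Using \eqref{eq:join} and the towers over $A''$, we can read the number
\[F=\Lambda(Y')\,\Lambda(Y'')\,Q_{m-1}(y(A''))=\Lambda(Y')\,Q_m(Y'').\]
Since $Q_m$ is affine and $\Lambda\varphi=\Lambda-1$, the number $F$ is an affine function of $Y'$. Its coefficients depend only on $\gamma$ and $y(U)$.

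We next locate its zero. At $\delta=0$,
\[F=(1+Y')\Big(1+\frac{m\,y(U)}{d}\Big)+\frac{m(d-1)}{d}\,Y',\qquad\sigma(A)=\frac{1}{m+1/y(A)}=\frac1m+O(m^{-2}).\]
We also have $y(U)=-1/L+O(m^{-2})$ and $\frac{m}{dL}=1+\frac{(d-1)(3d-1)}{2d^2}$. So for $t\in I$,
\[F=\Big(\frac{d-1}{d}\Big)^2\Big(mt-\frac32\Big)+O(1/m),\]
where the implied constants depend only on $d$. Thus, for $k_0$ large and $\delta_0$ small, $F$ is negative at $t=1/m$ and positive at $t=2/m$. It follows that $F$ is a positive multiple of $t-\tau(A)$ for some $\tau(A)\in I$, and that
\begin{equation}\label{eq:calibrate}
\sigma(A)+(d-1)\tau(A)\ \text{ does not depend on }A.
\end{equation}

We find $\tau(A)$ by binary search. Suppose that $\tau(A)\in[\alpha,\beta]\subseteq I$, and let $w=\beta-\alpha$. Lemma~\ref{lem:tune} lets us read $F$ within distance $w/100$ of any chosen rational point of $I$. With the sign oracle, read $F$ near the midpoint. With the norm oracle, read $F$ near $\alpha$ and near $\beta$. If the first reading is at most the second, then
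\[\tau(A)-\alpha-w/100\leq1.01^2\big(\beta-\tau(A)+w/100\big),\]
so $\tau(A)\leq\alpha+2w/3$. Otherwise, symmetrically, $\tau(A)\geq\beta-2w/3$. With either oracle we obtain an interval of length $2w/3$ that contains $\tau(A)$. So $O(r)$ rounds determine $\tau(A)$ within $2^{-r}$, using gadgets $X$ of size $O(r)$.

Do the same for the one-vertex gadget $A_0$, for which $\sigma(A_0)=\varphi^m(1/2)$ is known. By \eqref{eq:calibrate},
\[\sigma(A)=\sigma(A_0)+(d-1)\big(\tau(A_0)-\tau(A)\big),\]
so we know $\sigma(A)$ within $2d\cdot2^{-r}$. It is a rational number with $O(|A|\log n)$ bits. For a suitable $r=O(|A|\log n)$, continued fractions therefore recover it exactly. Inverting the M\"obius map $\varphi^m$ gives $y(A)$.

Each query consists of constantly many copies of $U$, $A$ and $X$, and constantly many further vertices. These constants depend only on $\Delta$.
\end{proof}

\subsection{Proof of the main hardness results}

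\begin{proof}[Proof of Theorems~\ref{thm:hard} and~\ref{thm:sign}]
Counting perfect matchings in cubic bipartite graphs is $\numP$-hard~\cite{DL}. Let $G$ be such a graph with $s$ vertices, where we may assume that $s$ is large. Set $n=s^3$.

Let $\ell$ be the largest even integer with $4\ell^3\max\{C_2,C_3\}\leq n$, and let $H$ be the graph from Lemma~\ref{lem:graph}. If $C$ is large enough in terms of $\Delta$, then $\delta\geq Cn^{-2/3}\geq2C_1/\ell^2$. Hence $|\gamma|\theta(H)^2\geq(1+\delta)(1-C_1/\ell^2)\geq1$, and Lemma~\ref{lem:extract} gives a gadget $U$.

For $1\leq k\leq s/2+1$, let $G_k$ be obtained from $G$ by placing $k$ new vertices on every edge. This graph is bipartite and has $O(s^2)$ vertices. We first compute $Z(G_k)$ exactly.

Let $A$ be an induced subgraph of $G_k$, and let $a$ be a vertex of degree at most $2$ in $A$. We claim that $p_a(A)\geq1$, and that
\[p_a(A)\leq\begin{cases}5/4&\text{if $a$ is new and has degree at most $1$ in $A$,}\\3/2&\text{if $a$ is a vertex of $G$,}\\5/3&\text{if $a$ is new and has degree $2$ in $A$.}\end{cases}\]
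This follows from \eqref{eq:rec} by induction on $|A|$. Indeed, $g:=|\gamma|\leq0.13$, and the three cases give the upper bounds $(1-\frac32g)^{-1}$, $(1-\frac52g)^{-1}$ and $(1-3g)^{-1}$, respectively. So $A$ rooted at $a$ is a gadget with value in $[1/6,1/2]$, and Lemma~\ref{lem:exact} computes $p_a(A)$. The queries have at most $n/2+O(s^2\log n)\leq n$ vertices. Deleting the new vertices one at a time leaves an edgeless graph, so $Z(G_k)$ is the reciprocal of a product of such ratios.

It remains to interpolate, which we do in the standard way (cf.~\cite{Vadhan}). Let $z_k$ be the value of $Z$ on a $k$-vertex path. Then $z_{-1}=0$, $z_0=1$ and $z_k=z_{k-1}-gz_{k-2}$. These numbers satisfy $z_kz_{k-2}-z_{k-1}^2=-g^{k-1}$. Consider a subdivided edge, and let $i,j\in\{0,1\}$ indicate whether its two ends are matched into it. Its weight is
\[\gamma^{i+j}z_{k-i-j}=z_k\big(\alpha_k^{i+j}+\beta_k\,ij\big),\qquad\text{where }\alpha_k=\frac{\gamma z_{k-1}}{z_k},\quad\beta_k=-\frac{g^{k+1}}{z_k^2}.\]
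Expand the product of these weights over the edges of $G$. The edges that contribute $\beta_k$ form a matching, and each vertex not covered by it contributes $1+3\alpha_k$. Writing $e_k=z_k-3gz_{k-1}=z_k(1+3\alpha_k)$, we obtain
\[Z(G_k)=z_k^{s/2}\,e_k^{s}\,Z_G\big(-g^{k+1}/e_k^2\big).\]
Here $e_0=1$, $e_1=1-3g$ and $e_k=e_{k-1}-ge_{k-2}$. By induction $e_k/e_{k-1}\geq1/2$, so $e_k\neq0$, and $g^{k+1}/e_k^2$ is strictly decreasing in $k$ because $4g<1$. We therefore know the polynomial $Z_G$ at $s/2+1$ distinct points. Its degree is at most $s/2$, so we can recover its coefficient of degree $s/2$, which is the number of perfect matchings of $G$.
\end{proof}

\section{Proof of Lemma~\ref{lem:graph} --- a graph with a zero near the threshold}\label{sec:construction}

We need a graph in which a non-backtracking walk of length $\ell$ dies with probability $O(\ell^{-2})$ per step, either by reaching a missing edge or by meeting itself. We build one by derandomising the pairing process for random regular graphs. In this section, implied constants depend only on $\Delta$.

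\subsection{A graph with few short cycles}

\begin{lemma}\label{lem:cycles}
Given a sufficiently large even $\ell$, we can construct in time $\poly(\ell)$ a graph $H_0$ with $\ell^3$ vertices and maximum degree at most $\Delta$ such that
\[\sum_v(\Delta-\deg v)=O(\ell)\qquad\text{and}\qquad\sum_{j\leq\ell}jd^{-j}c_j=O(\ell),\]
where $c_j$ is the number of cycles of length $j$ in $H_0$.
\end{lemma}
\begin{proof}
Give each of $\ell^3$ vertices $\Delta$ half-edges, and let $M_0=\Delta\ell^3$. We pair half-edges one pair at a time. Unpaired half-edges are \emph{free}, and $M$ denotes their current number. We stop as soon as $M\leq2\Delta\ell$.

\medskip\noindent\textbf{Routes.} A \emph{route} of length $j$ from a free half-edge $a$ to a free half-edge $b$ is a sequence $a=a_1,b_1,\dots,a_j,b_j=b$ in which $a_i$ and $b_i$ are distinct half-edges at the same vertex, and $b_i$ is paired with $a_{i+1}$. It is \emph{simple} if its $j$ vertices are distinct. Its \emph{probability} is $d^{-j}$. This is the probability that the non-backtracking random walk entering through $a$ follows it.

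We maintain a family of routes, closed under reversal, each with distinct ends and length at most $\ell$. Initially it consists of all routes of length $1$. When we pair $a$ with $b$, we remove the routes with an end in $\{a,b\}$. We add every concatenation of a route from $c$ to $a$ with a route from $b$ to $e$, both from the old family, such that $c,e\notin\{a,b\}$, $c\neq e$ and the total length is at most $\ell$. We also add their reversals. Each new route uses the new edge exactly once, so no route is added twice. By induction, the family contains all simple routes of length at most $\ell$. We store only the numbers $n_j(a,b)$ of its routes of length $j$ from $a$ to $b$. These can be updated in polynomial time.

Let $z=1-1/\ell$, and define
\[T(a,b)=\sum_j(z/d)^jn_j(a,b),\qquad T_1(a,b)=\sum_jjd^{-j}n_j(a,b),\qquad r(a)=\sum_bT(a,b).\]
The routes from $a$ correspond to disjoint events, so $r(a)\leq z<1$. Put
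\[S=\sum_ar(a),\qquad D=M-S,\qquad u=\frac1D-\frac1M=\frac{S}{MD},\qquad u_*=\frac{1}{\Delta\ell^2}.\]
Initially $r(a)=z$ for all $a$, so $D=1/u_*$ and $u\leq u_*$.

We will use the bound
\begin{equation}\label{eq:T1}
\sum_{a,b}T_1(a,b)\leq\min\{4\ell S,\,M_0\}.
\end{equation}
The first inequality holds because $z^\ell\geq1/4$. For the second, fix a half-edge $x$ and consider the routes with a marked position $i$ at which $a_i=x$. Such a route is determined by its continuations forwards and backwards from $x$. Each of the two kinds of continuation has total probability at most $1$, so these marked routes have total probability at most $1$. Now sum over $x$.

Let $W$ be the sum of $T_1(a,b)$ over the pairs chosen so far, each evaluated just before it was chosen. When the last edge of a cycle is added, the rest of the cycle is a simple route. So at all times the multigraph built so far satisfies
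\begin{equation}\label{eq:W}
\sum_{j\leq\ell}jd^{-j}c_j\leq W,
\end{equation}
where loops and pairs of parallel edges count as cycles of length $1$ and $2$.

\medskip\noindent\textbf{The greedy rule.} At each step we choose the pair that minimises the new value of
\[\Phi=\frac{u}{u_*}+\frac{W}{26\ell}.\]
Initially $\Phi\leq1$. We show that $\Phi\leq3$ throughout. Assume that this holds before some step. Then $u\leq3u_*$, and $D=1/(u+1/M)\geq4$ since $\ell$ is large. Consider a uniformly random ordered pair $(a,b)$ of distinct free half-edges, and use primes for the values after pairing them.

The update rule gives $S'\leq S-2r(a)-2r(b)+2T(a,b)+2r(a)r(b)$. Hence $D'\geq D-X$, where
\[X=2(1-r(a))(1-r(b))+2T(a,b)\leq2.\]
Since $\sum_a(1-r(a))=D$ and $\sum_a(1-r(a))^2\geq D^2/M$, we have
\[\E X\leq\frac{2D^2}{M^2}+\frac{2S}{M(M-1)}.\]
Also $\frac1{D'}-\frac1D\leq\frac{X}{D(D-2)}$ and $\frac{1}{M-2}-\frac1M\geq\frac{2}{M^2}$. Using $S=uMD$ and $1/D=u+1/M$, we obtain
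\[\E[u'-u]\leq\frac{4}{M^2(D-2)}+\frac{2u}{(M-1)(D-2)}\leq\frac8M\Big(u+\frac1M\Big)^2\leq\frac{144u_*^2}{M}+\frac{16}{M^3}.\]
The sum of the right-hand side over all $2\Delta\ell<M\leq M_0$ is at most $u_*(144u_*\ln M_0+2/\Delta)$. This is at most $u_*$ for large $\ell$.

By \eqref{eq:T1} and $S\leq3u_*M^2$,
\[\E[W'-W]\leq\min\Big\{24\ell u_*,\ \frac{2M_0}{M^2}\Big\}.\]
Use the first bound for $M\leq1/u_*$ and the second for $M>1/u_*$. The sum over all $M$ is then at most $24\ell+2M_0u_*=26\ell$.

The chosen pair does at least as well as the average. So the total increase in $\Phi$ is at most $2$, which closes the induction. In particular $W\leq78\ell$ at the end.

Finally, delete all loops and all parallel edges. By \eqref{eq:W} there are at most $d^2W=O(\ell)$ of them. The resulting graph $H_0$ has both required properties.
\end{proof}

\subsection{Concluding the proofs of Lemma~\ref{lem:graph} and Theorem~\ref{thm:zeros}}

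\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Let $H_0$ be given by Lemma~\ref{lem:cycles}. Regard each vertex as having $\Delta$ half-edges, of which $M_f=O(\ell)$ in total are unused. Let $N_t$ be the number of directed paths with $t$ edges in $H_0$. Then $N_1=M_0-M_f$, where $M_0=\Delta\ell^3$.

Let $1\leq t<\ell$. A path with $t$ edges can try to continue along any of $d$ half-edges. The attempt fails if the half-edge is unused, or if it closes a cycle of some length $j\leq t+1$. A cycle of length $j$ has $2j$ choices of starting vertex and direction. Tracing the path backwards from the unused half-edge, or from the start of the cycle, gives
\[dN_t-N_{t+1}\leq M_fd^t+\sum_{j\leq t+1}2jc_jd^{t+1-j}=O(\ell d^t).\]
Put $s_t=N_t/(M_0d^{t-1})$. For some $\rho=O(\ell^{-2})$ we have $s_1\geq1-\rho$ and $s_t-s_{t+1}\leq\rho$. For large $\ell$, it follows that $s_t\geq1/2$ for $t\leq\ell$, and that $N_{t+1}/N_t\geq d(1-2\rho)$ for $t<\ell$.

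Let $A$ be the adjacency matrix of the disjoint union of the path trees $T(H_0,v)$. Let $f_t$ be the unit vector that is constant and positive on the $N_t$ nodes of depth $t$, and zero elsewhere. Then $\langle f_t,Af_{t+1}\rangle=\sqrt{N_{t+1}/N_t}$. The Rayleigh quotient of $\sum_{t=1}^\ell\sin(\frac{\pi t}{\ell+1})f_t$ is therefore at least
\[2\sqrt{d(1-2\rho)}\,\cos\frac{\pi}{\ell+1}=2\sqrt d\,\big(1-O(\ell^{-2})\big).\]
So some tree $T(H_0,v)$ has an eigenvalue at least this large.

Let $H$ be the bipartite double cover of $H_0$. Paths of $H_0$ lift to paths of $H$, so $T(H_0,v)$ is a subtree of a path tree of $H$. By Section~\ref{sec:prelim}, $\theta(H)$ is at least the largest eigenvalue of that path tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
By \eqref{eq:product}, $1+\delta^*$ is the minimum of $4d/\theta(G)^2$ over the graphs in question that have an edge. The lower bound follows from Lemma~\ref{lem:gap}. For the upper bound with $n$ large, apply Lemma~\ref{lem:graph} with the largest even $\ell$ such that $2\ell^3\leq n$, and add isolated vertices. The finitely many remaining values of $n$ affect only $C'$.
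\end{proof}

\section{FPRAS for graphs of unbounded degree}

We extrapolate $\log Z_G$ from a short interval of positive activities. Logarithmically many interpolation nodes suffice, so the errors at the nodes are amplified only polynomially.

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
The case $\gamma=0$ is trivial, so assume $\gamma\neq0$. The map $\zeta(w)=\big(\frac{1+w}{1-w}\big)^2$ sends the open unit disc conformally onto $\mathbb{C}\setminus\mathbb{R}_{\leq0}$. Let $\gamma=\zeta(w_*)$, and fix rationals $r,R>0$ with $|w_*|+2r<R<1$. In this proof, implied constants depend only on $\gamma$.

With the principal branch of the logarithm, define
\[f(w)=\sum_{\theta>0}\log\big(1+\zeta(w)\theta^2\big),\]
where the sum is over the positive roots of $\mu_G$. This function is holomorphic on the unit disc, and $\mathrm{e}^{f(w)}=Z_G(\zeta(w))$ by \eqref{eq:product}. For $|w|\leq R$, the point $\zeta(w)$ lies in a fixed compact subset of $\mathbb{C}\setminus\mathbb{R}_{\leq0}$. Also $\theta^2=O(n)$ by Lemma~\ref{lem:gap}. Hence $|f(w)|=O(n\log(n+1))$ on this disc.

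Let $P$ be the polynomial of degree at most $k$ that agrees with $f$ at the nodes $w_i=ir/k$, for $i=0,\dots,k$. Hermite's remainder formula gives
\[|f(w_*)-P(w_*)|=\bigg|\frac{1}{2\pi}\oint_{|w|=R}\frac{f(w)}{w-w_*}\prod_{i=0}^k\frac{w_*-w_i}{w-w_i}\,\mathrm{d}w\bigg|\leq O(n\log(n+1))\Big(\frac{|w_*|+r}{R-r}\Big)^{k+1}.\]
The last fraction is less than $1$, so the error is at most $\eps/3$ for some $k=O(\log(2n/\eps))$.

By Lagrange's formula, $P(w_*)=\sum_i\lambda_if(w_i)$, where
\[\sum_{i=0}^k|\lambda_i|\leq\sum_{i=0}^k\frac{2^k}{(r/k)^k\,i!\,(k-i)!}\leq(4\mathrm{e}/r)^k=\poly(n,1/\eps).\]
The activities $\zeta(w_i)$ are positive rationals in a fixed bounded interval. So the algorithm of Jerrum and Sinclair~\cite{JS} estimates each $f(w_i)=\ln Z_G(\zeta(w_i))$ within additive error $\frac{\eps}{3}(4\mathrm{e}/r)^{-k}$ in polynomial time. By taking medians, we can make all these estimates correct with probability at least $3/4$. We then know $f(w_*)$ within $2\eps/3$. Computing the $\lambda_i$ and the final exponential to polynomially many bits gives an $\eps$-approximation to $Z_G(\gamma)$.
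\end{proof}

\end{document}
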